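\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\arccot}{\operatorname{arccot}}
\title{An explicit lower bound for the dimension\\ of harmonic measure in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct, for every $n\ge3$, a domain in $\R^n$ whose harmonic measure vanishes on all sets of Hausdorff dimension at most $n-1+10^{-4}$. Wolff's examples exceed $n-1$ by an unspecified amount, and ours appears to be the first explicit value to be proved. The boundary is a non-homogeneous family of parallel perforated plates. The proof needs neither ergodic theory nor a computer.
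\end{abstract}

\section{Introduction}

This paper deals with the problem of making effective Wolff's theorem that a harmonic measure in $\R^n$, $n\ge3$, can have dimension larger than $n-1$. Explicit upper bounds for the excess are now available, but on the other side it is only known to be positive. We obtain a numerical lower bound from a new example, which we analyse by a non-ergodic method resembling that of Batakis \cite{Ba} for non-homogeneous Cantor sets.

We first fix the quantities to be estimated.

\begin{Definition}
For a finite Borel measure $\nu$, let $\dim_*\nu$ be the infimum of the Hausdorff dimensions of the Borel sets of positive measure, and $\dim^*\nu$ the same infimum over the sets of full measure. Let $d_n$ be the supremum of $\dim^*\omega$ over the harmonic measures $\omega$ of all domains in $\R^n$. The numbers $n-d_n$ and $d_n-(n-1)$ are called Bourgain's constant and Wolff's constant.
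\end{Definition}

The example is built as follows. Write the points of $\R^3$ as $z=(y,x)$, with $y\in\R^2$ and $x\in\R$, and set
\[
h=10^{-10},\qquad a=h/125,\qquad \kappa=2\cdot10^{-7}.
\]
Let $S=[0,1]^2$, and let $D=\{y:\dist(y,[h,1-h]^2)<h\}$ be the square with rounded corners. Consider the open discs of radius $a$ which are centred on $10a\Z^2$ and contained in $[10^{-3},1-10^{-3}]^2$. We call them the \emph{holes}, and we denote their union by $H$ and the set of their centres by $\V$. The area of $H$ satisfies
\begin{equation}\label{area}
0.0312\le |H|\le 0.0315 .
\end{equation}
Put $\Pi=D\setminus\overline H$ and $\Sigma=\partial D\cup\partial H$. Let $\W$ be the family of maximal closed dyadic squares $Q\subset S$ of sidelength at most $\kappa\min(a,\dist(Q,\Sigma))$. These squares cover $S\setminus\Sigma$.

A \emph{cell} is a closed horizontal square, its \emph{base}, together with one of the directions up or down. The unit cell is $S\times\{0\}$, facing up. Its \emph{plate} is $\Pi\times\{h\}$, and its \emph{children} are the following cells (see figure \ref{fig}):
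\begin{itemize}
\item for every $Q\in\W$, the \emph{wall} child $Q\times\{0\}$, facing up;
\item for every $Q\in\W$ with $Q\subset\Pi$, the \emph{front} child $Q\times\{h\}$, facing up, and the \emph{back} child $Q\times\{h\}$, facing down.
\end{itemize}
Any cell is the image of the unit cell under a map $(y,x)\mapsto(y_0+\ell y,\,x_0\pm\ell x)$, and this map defines its plate and its children. We start with the integer unit squares of the plane $\{x=0\}$, facing up, and take children indefinitely. Let $E$ be the closure of the union of $\{x=0\}$ and of all the plates so obtained. Let $\Omega$ be the component of $\R^3\setminus E$ containing $P=(0,0,3)$.

\begin{figure}[ht]
\centering
\begin{picture}(300,75)
\thicklines
\put(10,8){\line(1,0){280}}
\multiput(10,48)(58,0){5}{\line(1,0){48}}
\thinlines
\put(150,48){\vector(0,1){12}}\put(156,55){\small front}
\put(150,48){\vector(0,-1){12}}\put(156,35){\small back}
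\put(92,8){\vector(0,1){12}}\put(98,13){\small wall}
\put(280,28){\vector(0,1){20}}\put(280,28){\vector(0,-1){20}}\put(284,25){\small $h$}
\end{picture}
\caption{Vertical section of a cell and its plate (not to scale)}\label{fig}
\end{figure}

The harmonic measure of a domain is the law of the point where Brownian motion leaves it. Following the work of Carleson \cite{Ca} on Cantor sets and of Makarov \cite{Ma} on simply connected domains, Jones and Wolff \cite{JW} proved that $d_2=1$. Bourgain \cite{Bo} showed that $d_n<n$. Explicit forms of his theorem were found by Badger and Genschaw \cite{BG} and by Albert, Badger and Genschaw \cite{ABG}. Very recently Colbrook and Sadeghi \cite{CS} obtained $d_3<2+4/49$ and $d_n<n-1+e^{-2}$. Badger and Jain \cite{BJ} independently obtained $d_3<2.083$, and a uniform improvement on $e^{-2}$.

In the other direction, Wolff \cite{Wo} proved that $d_3>2$, and Lewis, Verchota and Vogel \cite{LVV} extended his snowflakes to all $n\ge3$. As is pointed out in \cite{EFM}, Wolff's construction provides no explicit bound. The only quantitative information we know of is the numerical estimate $2.007\pm0.002$ for a cubic Koch surface \cite{GLFS}, which has not been proved. Our result is the following.

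\begin{Theorem}\label{main}
For every $n\ge3$, the harmonic measure $\omega$ of the domain $\Omega\times\R^{n-3}$ satisfies
\[
\dim_*\omega\ \ge\ n-1+\frac1{9600}.
\]
In particular $d_n>n-1+10^{-4}$.
\end{Theorem}

\begin{Remark}
Two steps have analogues in \cite{Ba}. The harmonic measure inside each cylinder is compared with the solution of a model problem in a box, uniformly in the position of the cylinder. The dimension is then extracted from conditional entropies by the law of large numbers for martingales, so that no invariant measure is needed. In our case the comparison is only one-sided. We compensate for this with a moment of order slightly larger than one, a familiar device in multifractal analysis (see \cite{He}).

The plan of iterating a perturbation of the half-space which lowers $\int|\nabla u|\log|\nabla u|$ is Wolff's \cite{Wo}. Our perturbation is different. It is not small, and it is built from a classical explicit solution of electrostatics.
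\end{Remark}

\section{Notations and preliminary results}

This section contains the coding of $E$, the estimates for a circular hole, and the comparison which passes from a cell to its children. Until the last step of the proof we take $n=3$, and $\omega$ is the harmonic measure of $\Omega$ at $P$. It is a probability measure on $E$. The letter $C$ stands for constants whose value is irrelevant.

Let $\F_k$ be the family of cells of generation $k$, and $\ell(I)$ the sidelength of the base of $I$. We number the children of the unit cell and call their sidelengths $\ell_j$. The $j$-th child of $I$ is written $Ij$, so that $\ell(Ij)=\ell(I)\ell_j$. We attach to the unit cell the boxes
\[
R=S\times[0,1/2],\qquad R^*=3S\times[0,2],\qquad\text{where } 3S=[-1,2]^2,
\]
and we denote by $R(I)$ and $R^*(I)$ the corresponding boxes of $I$. Both families are nested, and the boxes $R(I)$, $I\in\F_k$, have disjoint interiors.

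The Green function of $\Omega$, extended to $\R^3$, is
\[
u(z)=\frac1{4\pi}\Big(\frac1{|z-P|}-\int\frac{d\omega(\zeta)}{|z-\zeta|}\Big).
\]
Away from $P$ it is nonnegative and subharmonic, with $\Delta u=\omega$. It vanishes on every plate and on $\{x\le0\}$. Comparison with the half-space gives a constant $A_0$ such that $u\le A_0x$ for $0\le x\le2$. Circles and segments are polar, so they carry no harmonic measure and may be ignored in the maximum principle for bounded functions. For these standard facts see \cite{AG}.

\begin{Lemma}\label{sizes}
We have $\sum_j\ell_j^{3/2}\le e^{24}$.
\end{Lemma}

\begin{proof}
Let $d(y)=\dist(y,\Sigma)$. By maximality, a square of $\W$ containing $y$ has sidelength at least $\frac\kappa3\min(a,d(y))$. For $s\le a$, the set $\{d<s\}$ has area at most $(4|H|/a+9)s\le0.13\,s/a$. Hence $\int_{\{d<a\}}(a/d)^{1/2}\le0.26$. Each square of $\W$ gives at most three children, so
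\[
\sum_j\ell_j^{3/2}\le3\Big(\frac3{\kappa a}\Big)^{1/2}\int_S\max(1,a/d)^{1/2}\,dy\le 3\cdot4.34\cdot10^9\cdot1.26<e^{24}.\qedhere
\]
\end{proof}

\subsection{Dimension of measures}

Let $N$ be the union of $\{x=0\}$ and of the closures of all the plates. It contains all the bases. Let $E(I)\subset R(I)$ be the closure of the union of the base of $I$ and of the plates of $I$ and its descendants.

A point $z\in E(I)\setminus N$ is at positive distance from the base and the plate of $I$. The set $E(Ij)$ lies within distance $\ell(Ij)$ of them, and only finitely many $\ell_j$ exceed a given positive number. Therefore $z\in E(Ij)$ for some $j$. Assigning each point to the first possible cell, we obtain nested Borel partitions $\{K(I):I\in\F_k\}$ of $E\setminus N$, with $K(I)\subset R(I)\setminus N$. For $z\in E\setminus N$, let $I_k(z)$ be the cell of $\F_k$ such that $z\in K(I_k(z))$.

\begin{Lemma}\label{frostman}
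Let $\nu$ be a finite measure carried by $E\setminus N$, and let $2<s'<s$. Suppose that, for $\nu$-almost every $z$,
\begin{equation}\label{cyl}
\nu\big(K(I_k(z))\big)\le\ell(I_k(z))^s
\end{equation}
for all large $k$. Then $\nu$ is a countable sum of measures $\nu_m$ such that $\nu_m(B)\le C_m\rho^{s'}$ for every ball $B$ of radius $\rho$.
\end{Lemma}

\begin{proof}
Let $G_m$ be the set of points $z$ for which (\ref{cyl}) holds whenever $\ell(I_k(z))\le1/m$. These sets increase to a set of full measure. Let $B$ be a ball of radius $\rho<\min(1/m,1/2)$. For $z\in G_m\cap B$, select the first cell $I_k(z)$ of sidelength at most $\rho$.

The parent of a selected cell has sidelength larger than $\rho$, and its box meets $B$. By a comparison of volumes there are at most $C$ such parents in each generation, hence at most $C\log(1/\rho)$ in all. The bases of the selected children of one parent have total area at most $C\rho^2$. Summing (\ref{cyl}) over the selected cells gives $\nu(G_m\cap B)\le C\rho^s\log(1/\rho)$. We take for $\nu_m$ the restriction of $\nu$ to $G_m\setminus G_{m-1}$, with $G_0=\emptyset$.
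\end{proof}

\subsection{The circular aperture}

Define the oblate spheroidal coordinates $\xi\ge0$ and $0\le\eta\le1$ by
\[
|y|^2=(1+\xi^2)(1-\eta^2),\qquad |x|=\xi\eta .
\]
The function $\arctan\xi$ vanishes on the unit disc of the plane $\{x=0\}$ and is harmonic elsewhere. The function
\[
w_0=\frac\eta\pi\,(1-\xi\arccot\xi)
\]
is continuous, bounded, nonnegative, even in $x$, and harmonic for $x\ne0$. It is the classical potential of a conducting plane with a circular hole \cite[\S3.13]{Ja}. We have $\partial_x=\eta^{-1}\partial_\xi$ where $\xi=0$, and $\partial_x=\xi^{-1}\partial_\eta$ where $\eta=0$. So on the upper side of the plane
\begin{align*}
&w_0=\tfrac1\pi\sqrt{1-|y|^2},&&\partial_xw_0=-\tfrac12&&\text{if }|y|<1,\\
&w_0=0,&&\partial_xw_0=q(y)&&\text{if }|y|>1,
\end{align*}
where
\[
q(y)=g(\alpha),\qquad g(\alpha)=\frac{\tan\alpha-\alpha}{\pi},\qquad \cot\alpha=\sqrt{|y|^2-1},\quad 0<\alpha<\frac\pi2 .
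\]
In particular $q(y)\le(|y|^2-1)^{-3/2}/(3\pi)$. Moreover, for $s\ge0$,
\begin{equation}\label{level}
\int_{|y|>1}(q-s)_+\,dy=\big|\{\alpha\in(0,\pi/2):g(\alpha)>s\}\big| .
\end{equation}
Indeed, both sides tend to $0$ as $s\to\infty$, and both have derivative $-\pi\cot^2\alpha$ at $s=g(\alpha)$.

For $v\in\V$ put $q_v(y)=q((y-v)/a)$. Let $f=\sum_{v\in\V}q_v$ and $r=1/500$.

\begin{Lemma}\label{lattice}
Outside $\overline H$ we have $f\le\max_vq_v+r$. On the hole centred at $v_0$ we have $\sum_{v\ne v_0}q_v\le0.0014$.
\end{Lemma}

\begin{proof}
Rescale the lattice to $\Z^2$, with the origin at a lattice point nearest to $y$. Then $y\in[-\frac12,\frac12]^2$, and the other lattice points are at least five radii away from $y$. For them
\[
q_v(y)\le\frac{(25/24)^{3/2}}{3000\pi}\,|y-v|^{-3}\le1.13\cdot10^{-4}\,|y-v|^{-3}.
\]
It is therefore enough to bound $\sum_{v\ne0}|y-v|^{-3}$ by $17.1$ on the square, and by $12.2$ for $|y|\le1/10$.

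If $\|v\|_\infty\ge2$, the mean of $|y-t|^2$ over the unit square centred at $v$ is $|y-v|^2+\frac16\le\frac{29}{27}|y-v|^2$. By Jensen's inequality and integration in polar coordinates, these points contribute at most
\[
\Big(\frac{29}{27}\Big)^{3/2}\int_{\|t\|_\infty>3/2}\frac{dt}{|y-t|^3}
=\Big(\frac{29}{27}\Big)^{3/2}\sum_{\pm,\pm}\Big((\tfrac32\pm y_1)^{-2}+(\tfrac32\pm y_2)^{-2}\Big)^{1/2}.
\]
This is a convex function of $y$, and at the corners it is less than $4.86$.

The sum over the eight points with $\|v\|_\infty=1$ is subharmonic in $y$. By symmetry, its maximum is attained at some $y=(\frac12,s)$ with $0\le s\le\frac12$. The points $(1,0)$, $(0,1)$, $(1,1)$ contribute
\[
(\tfrac14+s^2)^{-3/2}+2(\tfrac14+(1-s)^2)^{-3/2}.
\]
On the four intervals $[\frac k8,\frac{k+1}8]$, bounding each term at an endpoint gives $9.96$, $10.04$, $9.63$ and $9.76$. The other five points contribute at most
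\[
2(\tfrac54)^{-3/2}+(\tfrac94)^{-3/2}+(\tfrac52)^{-3/2}+(\tfrac{13}4)^{-3/2}<2.16 .
\]
The total is less than $17.1$. When $|y|\le1/10$, the eight points contribute at most $4(0.9)^{-3}+4(1.3)^{-3}<7.31$, and the total is less than $12.2$.
\end{proof}

\begin{Lemma}\label{convex}
If $\Psi$ is convex and nondecreasing on $[0,\infty)$, with $\Psi(0)=0$, then
\[
\int_\Pi\Psi(f)\,dy\le\frac{|H|}\pi\int_0^{\pi/2}\Psi'\big(g(\alpha)+r\big)\,d\alpha .
\]
\end{Lemma}

\begin{proof}
Such a function is a positive combination of the functions $t\mapsto(t-s)_+$, $s\ge0$, so it suffices to treat these. If $s\le r$, we use $\int_\Pi f\le|H|/2$, which is (\ref{level}) at level $0$. If $s>r$, lemma \ref{lattice} gives $(f-s)_+\le\sum_v(q_v-(s-r))_+$, and we use (\ref{level}) at level $s-r$.
\end{proof}

\subsection{Estimating perturbations of the Green function}

The model problem is posed in the domain
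\[
U=\{x>0\}\setminus\big((\R^2\setminus H)\times\{h\}\big).
\]
Let $\sigma$ be area measure on $H\times\{h\}$, and let $w$ be the Green potential of $\sigma$ in $U$. Thus $\Delta w=-\sigma$ in $U$, and $w=0$ on $\partial U$. Denote by $f_+$, $f_-$ and $f_0$ the inner normal derivatives of $w$ on the upper side of $(\R^2\setminus\overline H)\times\{h\}$, on its lower side, and on $\{x=0\}$. They are the densities of the balayage of $\sigma$ onto $\partial U$, so
\begin{equation}\label{mass}
\int f_++\int f_-+\int f_0\le|H| .
\end{equation}
We set $\lambda=1+4\cdot10^{-6}$ and $\mu=1.003$.

\begin{Lemma}\label{flux}
We have $\lambda f_\pm\le\mu f$ and $\lambda f_0\le\mu/(125\pi)$.
\end{Lemma}

\begin{proof}
Let $\widehat w(y,x)=a\sum_{v\in\V}w_0\big((y-v)/a,(x-h)/a\big)$. This function is nonnegative, it vanishes on $(\R^2\setminus H)\times\{h\}$, and $\widehat w\le a/\pi$ on $H\times\{h\}$. By lemma \ref{lattice},
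\[
-\Delta\widehat w\ge(1-2\cdot0.0014)\,\sigma\ge(\lambda/\mu)\,\sigma\quad\text{in }U.
\]
Hence $\lambda w\le\mu\widehat w$, which gives the first inequality. The maximum principle in the slab $0<x<h$ then gives $\lambda w\le\mu ax/(\pi h)$, which gives the second.
\end{proof}

The edge of the plate needs a separate barrier. Put
\[
\beta(y)=\min\big(h,\,6\sqrt{h\dist(y,D)}\big),
\]
and let $B(y,x)$, $x\ge0$, be twice the Poisson integral of $\beta$. For $y\in D$ let $b(y)=\partial_xB(y,0)$. From now on
\[
\theta=10^{-3},\qquad p=1+\theta .
\]

\begin{Lemma}\label{edge}
We have $B(y,x)\ge\beta(y)$ everywhere, and $B(y,2-h)\ge h$. Moreover $b\le2\cdot10^{-7}$ on $H$, and $\int_Db^p\le2.5\cdot10^{-8}$.
\end{Lemma}

\begin{proof}
Since $D$ is convex, $\beta\ge\beta(y)$ on a half-plane whose boundary passes through $y$. This gives the first claim. For the second, note that $\beta=h$ outside a set of area less than $2$, and that the Poisson kernel at height $2-h$ is less than $1/4$.

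Let $y\in D$ and $\delta=\dist(y,\partial D)$. Then
\[
b(y)=\frac1\pi\int\frac{\beta(t)\,dt}{|y-t|^3}\le2\int_\delta^\infty\min(h,6\sqrt{h\rho})\,\frac{d\rho}{\rho^2}\le2\min\Big(\frac h\delta,\,12\sqrt{\frac h\delta}\Big).
\]
On $H$ we have $\delta\ge10^{-3}$, which gives the third claim. Finally, the level curves of $\delta$ have length at most $4$. Splitting the integral at $\delta=h/144$, we get
\[
\int_Db^p\le4\cdot2^p\cdot144^\theta\,h\Big(\frac1{1-p/2}+\log\frac{144}h\Big)\le250\,h.\qedhere
\]
\end{proof}

We also need the boundary Harnack inequality for a flat boundary, with a constant close to one.

\begin{Lemma}\label{harnack}
Let $\varphi\ge0$ be harmonic in $\{|z|<\rho,\ x>0\}$ and vanish continuously on the flat part of the boundary. Then $\varphi(z)\le(1-|z|/\rho)^{-5}\,x\,\partial_x\varphi(0)$.
\end{Lemma}

\begin{proof}
We may assume that $\rho=1$ and that $\varphi$ is continuous on the closure. Let $\zeta^*$ be the reflection of $\zeta$ in $\{x=0\}$. By odd reflection,
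\[
\varphi(z)=\frac{1-|z|^2}{4\pi}\int\big(|z-\zeta|^{-3}-|z-\zeta^*|^{-3}\big)\varphi(\zeta)\,d\zeta ,
\]
the integral being taken over the upper hemisphere. Since $|z-\zeta^*|^2-|z-\zeta|^2=4x\zeta_3$, the difference of kernels is at most $6x\zeta_3(1-|z|)^{-5}$. On the other hand $\partial_x\varphi(0)=\frac1{4\pi}\int6\zeta_3\,\varphi(\zeta)\,d\zeta$.
\end{proof}

To the $j$-th child of the unit cell, associated with the square $Q\in\W$, we attach the multiplier
\[
m_j=\begin{cases}
1+\lambda\inf_Q(b+f_+)&\text{for a front child},\\
\lambda\inf_Q(b+f_-)&\text{for a back child},\\
\lambda\inf_Q(b+f_0)&\text{for a wall child with }Q\subset D,\\
1&\text{for the other wall children}.
\end{cases}
\]
Define $A(I)=A_0$ for $I\in\F_0$, and $A(Ij)=A(I)m_j$. The next statement is the uniform comparison on which the proof rests.

\begin{Proposition}\label{compare}
For every cell $I$ and every $z\in R^*(I)$,
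\[
u(z)\le A(I)\,\dist(z,\text{plane of the base of }I).
\]
\end{Proposition}

\begin{proof}
This holds in generation $0$. Suppose it holds for $I$. After a change of coordinates and multiplication of $u$ by a constant, we may assume that $I$ is the unit cell and that $u\le x$ in $R^*$. Recall that $u=0$ on $\Pi\times\{h\}$.

\emph{Step 1: $u(y,h)\le\beta(y)$ for $y\in3S\setminus D$.} Let $s=\dist(y,D)$. Since $u(y,h)\le h$, we may assume that $s<h$. There is a disc of radius $h$, contained in $\Pi$, at distance $s$ from $y$. Place this disc at height $h$, and let $\xi$ be the spheroidal coordinate rescaled to it.

On the concentric sphere of radius $2h$ we have $\xi\ge\sqrt3$, hence $\arctan\xi\ge1$, while $u\le3h$ on the part of this sphere where $x\ge0$. By the maximum principle, $u\le3h\arctan\xi$ in the part of the ball where $x>0$. At the point $(y,h)$ we have $\xi^2=2s/h+s^2/h^2\le3s/h$. Hence $u(y,h)\le6\sqrt{hs}$.

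\emph{Step 2: the front and the back.} Let $\lambda_0=1+4\cdot10^{-7}$ and
\[
V(y,x)=(x-h)_++B(y,|x-h|)+\lambda_0w(y,x).
\]
In $U$ we have $\Delta V=(1+2b-\lambda_0)\sigma$, which is nonpositive by lemma \ref{edge}. We compare $u$ and $V$ on the boundary of $U\cap R^*$.

On the base and on the plate, $u=0$. On $(3S\setminus D)\times\{h\}$, step 1 gives $u\le\beta\le V$. On the top and on the lateral faces of $R^*$, lemma \ref{edge} gives $B\ge h$, so that $V\ge x\ge u$. What remains of the boundary is polar. Therefore $u\le V$ in $U\cap R^*$.

\emph{Step 3: the wall.} We claim that $u\le B(y,x)+\lambda_0w(y,x)$ in $3S\times(0,h)$. The right-hand side is harmonic there. On the top face the inequality follows from step 2 above $D$, and from step 1 and lemma \ref{edge} elsewhere. On the lateral faces $B\ge h\ge u$, and on the base $u=0$. The claim follows from the maximum principle.

\emph{Step 4: the children.} Let the $j$-th child be associated with a square $Q\subset D$, and let $z_0$ be any point of its base. Consider the half-ball of centre $z_0$ and radius $\ell_j/\kappa\le\min(a,\dist(Q,\Sigma))$, on the side which the child faces. In this half-ball, the majorant found in step 2 or step 3 is nonnegative and harmonic, and it vanishes on the flat part.

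The box $R^*(Ij)$ lies within distance $\sqrt{12}\,\ell_j<3.5\,\ell_j$ of $z_0$. We apply lemma \ref{harnack} to the part $B+\lambda_0w$ of the majorant. Since $\lambda_0(1-3.5\kappa)^{-5}\le\lambda$ and $z_0$ is arbitrary, we obtain the required bound with the multiplier $m_j$. For the remaining wall children we simply use $u\le x$.
\end{proof}

\section{Proof of the main result}

We use the law of large numbers for martingale differences in the following form \cite[Theorem 2.18]{HH}.

\begin{Lemma}\label{lln}
Let $(X_k)$ be a sequence of random variables adapted to a filtration $(\mathcal B_k)$, with $\sup_k\E X_k^2<\infty$. Then, almost surely,
\[
\lim_{k\to\infty}\frac1k\sum_{i=1}^k\big(X_i-\E(X_i\,|\,\mathcal B_{i-1})\big)=0 .
\]
\end{Lemma}

We also need a few elementary estimates. Extend $g$ to $(0,\pi)$ by the same formula, and note that
\begin{equation}\label{sym}
|g(\pi-\alpha)|=1+g(\alpha)\qquad(0<\alpha<\pi/2).
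\end{equation}
Write $\langle\,\cdot\,\rangle$ for the mean value over $(0,\pi)$, and put $Z=|g|+r$ and $\alpha_*=0.18$.

\begin{Lemma}\label{elementary}
We have $\langle\log|g|\rangle\le-1.4728$, $\langle\log(Z/|g|)\rangle\le0.3084$ and $\langle\sqrt Z\rangle\le1.8$. Moreover $0.002626<Z(\alpha_*)<0.002627$.
\end{Lemma}

\begin{proof}
We have
\[
\frac{3(\sin\alpha-\alpha\cos\alpha)}{\alpha^3}=1-\frac{\alpha^2}{10}+\frac{\alpha^4}{280}-\dots=\prod_k\Big(1-\frac{\alpha^2}{\alpha_k^2}\Big),
\]
where the $\alpha_k>\pi$ are the positive zeros of the Bessel function $J_{3/2}$. So on $(0,\pi)$ the logarithm of this function is a power series with nonpositive coefficients, and it is at most $-\alpha^2/10-\alpha^4/700$. Since $\langle\log|\cos\alpha|\rangle=-\log2$ and $\langle\log\alpha\rangle=\log\pi-1$, we get
\[
\langle\log|g|\rangle\le2\log\pi-3+\log\frac23-\frac{\pi^2}{30}-\frac{\pi^4}{3500}<-1.4728 .
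\]
Next, $g\ge\alpha^3/(3\pi)$ on $(0,\pi/2)$ and $|g|\ge1$ on $(\pi/2,\pi)$. Hence
\[
\Big\langle\log\frac Z{|g|}\Big\rangle\le\frac1\pi\int_0^\infty\log\Big(1+\frac{3\pi r}{\alpha^3}\Big)d\alpha+\frac r2=\frac2{\sqrt3}(3\pi r)^{1/3}+\frac r2<0.3084 .
\]
The third bound follows from $Z\le1+r+|\tan\alpha|/\pi$ and $\langle|\tan\alpha|^{1/2}\rangle=\sqrt2$. The last one follows from $\tan\alpha_*-\alpha_*=0.0019695\ldots$
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
The gain produced by the holes is contained in the following lemma, which we prove first.

\begin{Lemma}\label{moment}
We have $\sum_jm_j^p\ell_j^2\le\exp(-\theta/200)$.
\end{Lemma}

\begin{proof}[Proof of lemma \ref{moment}]
The main term to be estimated is
\[
T=\int_\Pi\big((1+\lambda f_+)^p-1\big)+\int_\Pi(\lambda f_-)^p+\int_S(\lambda f_0)^p .
\]
Let $t_*=\mu Z(\alpha_*)$ and $c=t_*^\theta<1$. We have $\log t_*>-6$, and $\lambda f_0\le t_*$ by lemma \ref{flux}. Thus $(\lambda f_0)^p\le c\lambda f_0$. We subtract $c\lambda f_+$, $c\lambda f_-$ and $c\lambda f_0$ from the three integrands, and use (\ref{mass}) and lemma \ref{flux}. This gives
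\[
T\le c\lambda|H|+\int_\Pi\Psi(\mu f),\qquad \Psi(t)=\big((1+t)^p-1-ct\big)+(t^p-ct)_+ .
\]
Here we used that both summands of $\Psi$ are nondecreasing. They are also convex, and
\[
\Psi'(t)=p(1+t)^\theta-c+(pt^\theta-c)\mathbf 1_{\{t>t_*\}}.
\]
By lemma \ref{convex} and (\ref{sym}),
\[
\frac T{|H|}\le c\lambda+\frac\mu\pi\int_{\alpha_*}^\pi\big(p(\mu Z)^\theta-c\big)\,d\alpha .
\]
Define $Y=\log t_*$ on $(0,\alpha_*]$ and $Y=1+\log(\mu Z)$ on $(\alpha_*,\pi)$. Since $p\le e^\theta$, we obtain
\begin{equation}\label{T}
\frac T{|H|}\le c\lambda+\mu\big\langle e^{\theta Y}-c\big\rangle=\lambda+\mu\big\langle e^{\theta Y}-1\big\rangle+(\mu-\lambda)(1-c).
\end{equation}

On $(0,\alpha_*)$ we have $Z\ge r$, so there $1+\log(\mu Z)-Y\ge1-\log1.3135$. Moreover $\frac{\alpha_*}\pi(1-\log1.3135)>0.0416$. Lemma \ref{elementary} therefore gives
\[
\langle Y\rangle\le1+0.003-1.4728+0.3084-0.0416=-0.203 .
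\]
We now use the inequality $e^s\le1+s+\frac12s^2\max(1,e^s)$. The function $Y$ is larger than $-6$, and it is negative only on a part of $(0,\pi/2)$. Where $Y>0$ we have $Y^2e^{\theta Y}\le2.2\,e^{Y/2}=2.2\sqrt{e\mu Z}$. Hence
\[
\big\langle Y^2\max(1,e^{\theta Y})\big\rangle\le18+2.2\cdot1.8\sqrt{e\mu}<25 .
\]
Also $\lambda=1+0.004\,\theta$, and $(\mu-\lambda)(1-c)\le0.003\cdot6\theta$. Inserting these bounds in (\ref{T}), we find
\[
\frac T{|H|}\le1+\theta\,(0.004-0.203+0.0126+0.018)\le1-0.168\,\theta .
\]

Let $X$ be the disjoint union of two copies of $\Pi$ and one copy of $S$, with area measure. Up to a null set it is tiled by the bases of the front, back and wall children. The function equal to $m_j$ on the $j$-th base is at most $F_1+F_2$, where
\begin{itemize}
\item $F_1$ equals $1+\lambda f_+$, $\lambda f_-$ and $\lambda f_0$ on the three pieces;
\item $F_2$ equals $\lambda b$ on the copies of $\Pi$ and on $D\subset S$, and $1$ on $S\setminus D$.
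\end{itemize}
By (\ref{area}),
\[
\|F_1\|_p^p=|\Pi|+T\le1-0.168\,\theta|H|\le1-5.24\cdot10^{-6}.
\]
By lemma \ref{edge} and $|S\setminus D|\le h^2$, we have $\|F_2\|_p^p\le8\cdot10^{-8}$, so $\|F_2\|_p\le10^{-7}$. Minkowski's inequality gives $\|F_1+F_2\|_p\le1-5.1\cdot10^{-6}$. Since $\theta/200=5\cdot10^{-6}$, the lemma follows.
\end{proof}

Next we turn proposition \ref{compare} into a statement about $\omega$.

\begin{Lemma}\label{cells}
We have $\omega(K(I))\le CA(I)\ell(I)^2$ for every cell $I$, and $\omega(N)=0$.
\end{Lemma}

\begin{proof}[Proof of lemma \ref{cells}]
Rescale so that $I$ is the unit cell and $u\le x$ in $R^*$. Take a smooth cutoff $\chi(y)$ equal to $1$ on $S$ and supported in $3S$. Take a smooth cutoff $\psi_\varepsilon(x)$ equal to $1$ on $[2\varepsilon,1]$ and supported in $[\varepsilon,2]$, with $\int x|\psi_\varepsilon''|\,dx\le C$. Then
\[
\int\chi\psi_\varepsilon\,d\omega=\int u\,\Delta(\chi\psi_\varepsilon)\le\int x\,|\Delta(\chi\psi_\varepsilon)|\le C .
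\]
Letting $\varepsilon\to0$ and scaling back, we get the first assertion.

Suppose now that two cells $I$ and $I'$ have the same base $Q$ and face opposite directions. A cutoff which is even about the plane of $Q$ gives in the same way
\[
\omega(Q)\le C\big(A(I)+A(I')\big)\ell(I)^2 .
\]
The wall children of $I$ and $I'$ again come in such pairs, and their bases cover $Q$ up to a polar set. Passing $k$ times to the wall children, we obtain
\[
\omega(Q)\le C\big(A(I)+A(I')\big)\ell(I)^2\Big(\sum_{j\ \mathrm{wall}}m_j\ell_j^2\Big)^k .
\]
The last sum is less than $1/100$ by lemmas \ref{flux} and \ref{edge}, so $\omega(Q)=0$. This applies to the common base of a front child and a back child. It also applies to the cells of $\F_0$, with $A(I')=0$, because $u=0$ on $\{x\le0\}$. These bases cover $N$ up to a polar set.
\end{proof}

We now apply the law of large numbers. Fix a cell $I_0\in\F_0$ with $\omega(K(I_0))>0$, and take as probability the normalized restriction of $\omega$ to $K(I_0)$. Let $\mathcal B_k$ be generated by the sets $K(I)$, $I\in\F_k$. For $z\in K(I_0)$ write
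\[
I_k(z)=I_0j_1\dots j_k,\qquad \omega_k=\omega\big(K(I_k(z))\big),\qquad L_k=\ell(I_k(z)).
\]
We claim that, for any positive numbers $c_j$ with $\sum_jc_j\le M$,
\begin{equation}\label{entropy}
\limsup_{k\to\infty}\frac1k\log\frac{c_{j_1}\cdots c_{j_k}}{\omega_k}\le\log M\qquad\text{almost surely}.
\end{equation}
To see this, fix $t>0$ and put
\[
X_k=\max\Big(\log\frac{c_{j_k}\,\omega_{k-1}}{M\omega_k},\,-t\Big).
\]
Whatever the conditional probabilities $\omega_k/\omega_{k-1}$ may be, we have
\[
\E(e^{X_k}\,|\,\mathcal B_{k-1})\le1+e^{-t}.
\]
Since $X_k\ge-t$, the second moments of the $X_k$ are bounded. Jensen's inequality gives $\E(X_k\,|\,\mathcal B_{k-1})\le e^{-t}$. By lemma \ref{lln}, the left-hand side of (\ref{entropy}) is at most $\log M+e^{-t}$, and we let $t\to\infty$.

Let $\delta_k=\omega_k/L_k^2$. By lemma \ref{cells}, $\delta_k\le C\,m_{j_1}\cdots m_{j_k}$. We apply (\ref{entropy}) with $c_j=m_j^p\ell_j^2$. By lemma \ref{moment} this yields $\delta_k^p\le\delta_k\,e^{-\theta k/200+o(k)}$, that is,
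\begin{equation}\label{density}
\delta_k\le e^{-k/200+o(k)} .
\end{equation}
We then apply (\ref{entropy}) with $c_j=\ell_j^{3/2}$. By lemma \ref{sizes} this yields $L_k^{-1/2}\le\delta_k\,e^{24k+o(k)}$. Since $\delta_k\le1$ for large $k$,
\begin{equation}\label{scale}
L_k\ge e^{-48k-o(k)} .
\end{equation}
Let $2<s'<s<2+1/9600$. By (\ref{density}) and (\ref{scale}), for $\omega$-almost every $z$ we have $\omega_k\le L_k^s$ for all large $k$. By lemma \ref{frostman}, $\omega$ is a countable sum of measures which give mass $O(\rho^{s'})$ to the balls of radius $\rho$. Hence it vanishes on the sets of dimension less than $s'$. This proves the theorem for $n=3$. The pole is immaterial, by Harnack's inequality.

Finally let $n>3$, and run a Brownian motion in $\Omega\times\R^{n-3}$. The exit time depends only on the first three coordinates. Given their path, the last $n-3$ coordinates of the exit point have a Gaussian density. So the harmonic measure is absolutely continuous with respect to the product of $\omega$ with Lebesgue measure. This product is a countable sum of measures which give mass $O(\rho^{s'+n-3})$ to the balls of radius $\rho$, and the theorem follows.
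\end{proof}

\section{Consequences and remarks}

Together with the upper bounds of \cite{CS}, theorem \ref{main} places Wolff's constant between explicit positive numbers in every dimension:
\[
10^{-4}<d_3-2<\frac4{49},\qquad 10^{-4}<d_n-(n-1)<e^{-2}\quad(n\ge4).
\]
Equivalently, Bourgain's constant lies between $1-e^{-2}$ and $0.9999$ for all $n\ge3$. Bounded examples are obtained by intersecting our domain with a large ball and keeping the component of the pole. On the original boundary, the new harmonic measure is nonzero and is dominated by the old one, so its upper dimension satisfies the same bound.

The difference between the plane and space can be seen on a single hole. The flux of the function $x_++w_0$ is $1+q$ on the front of the screen and $q$ on the back. By (\ref{level}), (\ref{sym}) and lemma \ref{elementary}, the change of entropy is
\[
\int_{|y|>1}\big((1+q)\log(1+q)+q\log q\big)\,dy=\pi\big(1+\langle\log|g|\rangle\big)<-0.47\,\pi .
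\]
For a gap $(-1,1)$ in a line of $\R^2$, the corresponding flux is $q=(\coth s-1)/2$ at $|y|=\cosh s$. In the variable $s$, the integrand has the primitive $s\cosh s-\sinh s\,\log(2\sinh s)$, which vanishes at $0$ and at $\infty$. The change of entropy is then exactly zero, in agreement with \cite{Ma,JW}.

The exact value of $d_n$ remains open, and our bound is well below the value $2.007$ suggested by the simulations of \cite{GLFS}. The number $1/9600$ is the quotient of the gain $1/200$ in (\ref{density}) by the logarithmic scale $48$ in (\ref{scale}). Most of this scale is spent in making the edges of the plates and the oscillation of the flux on a base negligible. A computer-assisted treatment with less separated scales should give a better constant.

\end{document}
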